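\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pd}{\partial}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\q}{\mathbf{q}}

\begin{document}
\title{Tails of bridge spectra of hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every strictly decreasing sequence of integers $c_0>\dots>c_\ell=0$ is the tail of the bridge spectrum of infinitely many hyperbolic knots, and that the tail may begin at any genus $G\geq 3c_0$. As a result, the spectrum of a hyperbolic knot can have any number of gaps, with exactly prescribed orders and spacing. In particular, bridge spectra can be arbitrarily far from convex.
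\end{abstract}

\section{Introduction}

For a knot $K\subset S^3$, let $b_g(K)$ be the smallest number of bridges of $K$ with respect to a Heegaard surface of genus $g$ \cite{Doll}. As in \cite{Zupan}, we set $b_g(K)=0$ when $K$ can be isotoped into such a surface, and we call
\[ \mathbf b(K)=(b_0(K),b_1(K),b_2(K),\dots) \]
the \emph{bridge spectrum} of $K$. Tubing a bridge surface along a bridge shows that this sequence decreases strictly until it reaches zero. It has a \emph{gap} at index $g$ if $b_{g-1}(K)-b_g(K)>1$, and this difference is the \emph{order} of the gap.

Zupan \cite{Zupan} found iterated torus knots with any number of gaps. Answering a question of Rieck and Zupan, Bowman, Taylor, and Zupan \cite{BTZ} obtained two large gaps for hyperbolic knots. For any $C$, they give hyperbolic twisted torus knots of tunnel number one with $b_0=p$ and $C\leq b_1\leq p/2$. There $b_1$ is estimated rather than computed, and the first gap is at least as large as the second. We prove that, after an initial segment, strict monotonicity is the only constraint on the bridge spectrum of a hyperbolic knot.

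\begin{theorem}\label{thm:tails}
Let $c_0>c_1>\dots>c_\ell=0$ be integers, where $\ell\geq1$, and let $G\geq 3c_0$. There are infinitely many hyperbolic knots $K\subset S^3$ with
\[ b_{G+j}(K)=c_j\qquad\text{for } 0\leq j\leq \ell. \]
\end{theorem}

Thus the gaps may be prescribed at will:

\begin{corollary}\label{cor:gaps}
Let $d_1,\dots,d_\ell$ be positive integers, and let $G\geq3(d_1+\dots+d_\ell)$. There are infinitely many hyperbolic knots $K\subset S^3$ with
\[ b_{G+j-1}(K)-b_{G+j}(K)=d_j\qquad\text{for } 1\leq j\leq \ell. \]
\end{corollary}

For example, the gaps may increase as quickly as we like, and a drop of one may be followed by a gap of any order. In \cite{BTZ} a bridge surface is required to meet the knot. With that convention one replaces $b_g$ by $\max\{b_g,1\}$, and Theorem~\ref{thm:tails} holds with the final $0$ read as $1$.

Several other families of spectra have been studied. By work of Tomova \cite{Tomova}, a knot with a bridge sphere of high distance has no gaps, and Ichihara and Saito \cite{IS} construct bridge surfaces of high distance in every genus. Baker, Kobayashi, and Rieck \cite{BKR} bound from below the bridge numbers of certain hyperbolic knots. Owad treats cables of $2$-bridge knots \cite{OwadCables} and shows that many pretzel knots have spectrum $(n,n-1,\dots,3,2,0)$ \cite{Owad}. These last spectra are not convex, since drops of one are followed by a drop of two.

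We deduce Theorem~\ref{thm:tails} from the following more precise statement.

\begin{theorem}\label{thm:precise}
Let $s_0>s_1>\dots>s_m=0$ be integers, where $m\geq2$, and put $e=s_0-m$. Suppose that $e<m$ and that $s_i=s_0-i$ for $i\leq e$. Given $h\geq s_0$ and $C>0$, there is a hyperbolic knot $K\subset S^3$ with
\[ b_{h-1}(K)>C \qquad\text{and}\qquad b_{h+i}(K)=s_i\quad\text{for } 0\leq i\leq m. \]
\end{theorem}

These results do not classify entire bridge spectra. We do not compute $b_0(K),\dots,b_{h-1}(K)$, and we do not claim that the bound $3c_0$ is sharp. Some initial segment is unavoidable in Theorem~\ref{thm:tails}, since a hyperbolic knot has $b_1>0$.

The lower bounds come in two steps. First, every bridge surface of small complexity is forced to contain, after compressions, a fixed once-holed surface $P$ of genus $h$. This step adapts to bridge surfaces a theorem of Johnson, Minsky, and Moriah \cite{JMM} on Heegaard surfaces. It uses Johnson's distinction between spanning and splitting sweepouts \cite{Johnson} and a counting argument like that of Bachman and Schleimer \cite{BS}. Second, what remains of the bridge surface is a Seifert surface for $\pd P$. If it has small genus and few intersections with $K$, then many arcs of $K$ span a small subspace in the homology of a handlebody. The resulting linear algebra is that of Wei's generalized Hamming weights \cite{Wei}: the numbers $s_{m-1}<\dots<s_0$ are the weight hierarchy of a linear code over $\mathbb Q$.

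Section~\ref{sec:prelim} fixes terminology and states the results we quote. In Section~\ref{sec:small} we show that surfaces of small complexity contain $P$. The knots are built in Section~\ref{sec:construction}, and in Section~\ref{sec:main} we compute their bridge numbers and prove the main theorems.

\section{Preliminaries}\label{sec:prelim}

Homology has rational coefficients, a \emph{curve} is a simple closed curve, and $N(\cdot)$ is a closed regular neighborhood. Disjoint arcs properly embedded in a handlebody are \emph{trivial} if they are parallel into its boundary along disjoint \emph{bridge disks}. For $n\geq1$, a \emph{$(g,n)$-bridge surface} for a link is a genus $g$ Heegaard surface which cuts the link transversely into $n$ trivial arcs on each side. A \emph{double} of a knot is its union with a parallel copy, in any framing.

Let $L$ be a link and $f\colon S^3\to\mathbb R$ a Morse function. Suppose that $f|_L$ is Morse, and that the critical points of $f$ and of $f|_L$ all lie at different heights. We say that $f$ has \emph{type $(g,n)$} for $L$ if every nonempty level at any other height is a connected surface of genus at most $g$ meeting $L$ in at most $2n$ points. This property survives small perturbations of $f$.

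\begin{lemma}\label{lem:type}
If $K$ has a $(g,n)$-bridge surface, there is a function of type $(g,n)$ for $K$. If $b_g(K)=0$, there is a function of type $(g,1)$ for some double of $K$.
\end{lemma}

\begin{proof}
A genus $g$ Heegaard surface $\Sigma$ is a level of a Morse function with one minimum and $g$ critical points of index one below it, and one maximum and $g$ critical points of index two above it. If $\Sigma$ is a bridge surface, give each bridge a single critical point. If $K\subset\Sigma$, push one copy of $K$ slightly above $\Sigma$ and another slightly below. Tilt each copy so that it has one maximum and one minimum, and so that no level meets both.
\end{proof}

Let $F$ be a closed orientable surface of genus $h\geq2$, let $D\subset F$ be a disk, and put $P=\overline{F\setminus D}$. Write $\AC(P)$ for the arc and curve graph of $P$ and $d$ for its path metric. Given a finite set $\q$ of at least two points in the interior of $D$, put $F^\circ=F\setminus\q$.

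A curve $\gamma\subset F^\circ$ \emph{cuts} $P$ if it cannot be isotoped into $D$ within $F^\circ$. Its \emph{projection} $\pi(\gamma)\subset\AC(P)$ then consists of the components of $\gamma\cap P$, taken with $\gamma$ in minimal position with respect to $\pd P$. The projections of pairwise disjoint curves together have diameter at most one. Projections are defined in the same way whenever $P$ is an essential subsurface of a larger surface.

We need the following special case of a theorem of Li; see also Masur and Schleimer \cite{MS}.

\begin{theorem}[\cite{Li}]\label{thm:li}
Let $X$ be a compact, orientable, irreducible $3$-manifold with connected boundary, and assume that $X$ is not a handlebody. Suppose that $P\subset\pd X$ and that $\pd P$ meets every essential disk of $X$. Then the projections of the boundaries of essential disks form a set of finite diameter in $\AC(P)$.
\end{theorem}

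Pushing $D$ around a filling loop in $F$ gives a pseudo-Anosov mapping class of $P$, by a theorem of Kra. Masur and Minsky showed that such a class has positive translation length on the curve graph, which is quasi-isometric to $\AC(P)$. Hence:

\begin{theorem}[\cite{Kra,MM}]\label{thm:push}
There is a homeomorphism $\varphi$ of $F$ which fixes $D$ pointwise, is isotopic to the identity of $F$, and satisfies $d(v,\varphi^\nu(v))\to\infty$ as $\nu\to\infty$ for every vertex $v$ of $\AC(P)$.
\end{theorem}

\section{Surfaces of small complexity}\label{sec:small}

In this section we write
\[ S^3=W\cup(F\times[-1,1])\cup V, \]
where $V$ and $W$ are handlebodies. We put $F_y=F\times\{y\}$ and identify both $F_1=\pd V$ and $F_{-1}=\pd W$ with $F$. The complement of $P\times[-1,1]$ has closure
\[ Z=W\cup(D\times[-1,1])\cup V, \]
a handlebody of genus $2h$. Let $L$ be a link which meets $F\times[-1,1]$ in $\q\times[-1,1]$ and meets $V$ and $W$ in trivial arcs. A \emph{copy of $P$} is a surface $P'\times\{y\}$, where $P'$ is isotopic to $P$ in $F^\circ$.

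A curve in $F^\circ$ is \emph{upper} if it bounds a disk in $V$ meeting $L$ at most once, and \emph{lower} if it bounds such a disk in $W$. Let $\Pi_V$ be the union of the projections of the upper curves which cut $P$. Define $\Pi_W$ using lower curves, and put
\[ d(L)=d(\Pi_V,\Pi_W). \]
We call $L$ \emph{tight} if every curve in $F^\circ$ which misses $\pd D$ and bounds a disk in $V\setminus L$ or $W\setminus L$ also bounds a disk in $F^\circ$.

\begin{lemma}\label{lem:bounded}
If $L$ is tight, then $\Pi_V$ and $\Pi_W$ have finite diameter.
\end{lemma}

\begin{proof}
We treat $V$. Suppose first that $\gamma$ cuts $P$ and bounds a disk $E$ meeting $L$ once. Choose a bridge disk $\Delta$ for the arc that meets $E$, with $|\Delta\cap E|$ minimal. One component of $\Delta\cap E$ is an arc from $E\cap L$ to $\gamma$. There is no other component, since otherwise an innermost circle or outermost arc would cut from $E$ a disk missing this arc, and surgery along that disk would simplify $\Delta$.

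Let $\Delta'$ be one of the two halves into which $E$ cuts $\Delta$. One component of the frontier of $N(E\cup\Delta')$ is a disk missing $L$, and its boundary $\gamma'$ cobounds a once-punctured annulus with $\gamma$. As $\gamma$ cuts $P$, the curve $\gamma'$ bounds no disk in $F^\circ$. By tightness $\gamma'$ cuts $P$, and its projection is within distance one of $\pi(\gamma)$. So it suffices to consider disks which miss $L$.

Form $X$ from $\overline{V\setminus N(L)}$ by gluing a trefoil exterior, along a meridional annulus, to each annulus of $V\cap\pd N(L)$. Then $X$ is irreducible, has connected boundary, and is not a handlebody. The disks under consideration are essential in $X$.

Suppose that some essential disk $E$ of $X$ misses $\pd P$, and choose it to meet the gluing annuli minimally. A component of $E$ in a trefoil exterior would be a disk whose boundary is essential in the boundary torus of that exterior, which is impossible. So $E$ lies in $V\setminus L$, contrary to tightness. Theorem~\ref{thm:li} now applies.
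\end{proof}

Call a closed surface $\Lambda$ \emph{admissible} if it is transverse to $L$ and $F_{\pm1}$, every curve of $\Lambda\cap F_1$ is upper, and every curve of $\Lambda\cap F_{-1}$ is lower. Call it \emph{generic} if the coordinate $y$ is a Morse function on $\Lambda\cap(F\times[-1,1])$, with its critical points and the points of $\Lambda\cap L$ at different levels.

Admissibility is easy to arrange. The handlebody $V$ is a regular neighborhood of a graph made up of a spine of $V$, a short segment of each arc of $L\cap V$, and an edge joining each segment to the spine. The same holds for $W$. If we put these graphs in general position and shrink $V$ and $W$ onto them by an isotopy preserving $L$, then any given surface becomes admissible. Likewise, we can make all but finitely many levels of a given function of type $(g,n)$ admissible: they meet the thin handlebodies in disks, each containing at most one point of $L$.

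\begin{lemma}\label{lem:split}
Let $L$ be tight, and let $\Lambda$ be a connected, admissible, generic surface. Let $x\geq0$ satisfy $x\geq-\chi(\Lambda\setminus L)$. If $d(L)>6x+6$, then $\Lambda$ is disjoint from some copy of $P$.
\end{lemma}

\begin{proof}
Suppose not. Then at every regular level $y$, some curve of $\Lambda\cap F_y$ cuts $P$. Choose regular levels $-1=y_0<\dots<y_k=1$ with at most one critical point or point of $\Lambda\cap L$ between consecutive ones. The curves at two consecutive levels can be made disjoint in $F^\circ$.

Call an index $j$ upper (lower) if $\Lambda\cap F_{y_j}$ contains an upper (lower) curve which cuts $P$. Then $0$ is lower and $k$ is upper. Choose $p\leq q$, with $p$ lower and $q$ upper, so that no index strictly between them is upper or lower. For $p\leq j\leq q$, pick a curve $\gamma_j\subset\Lambda\cap F_{y_j}$ which cuts $P$, with $\gamma_p$ lower and $\gamma_q$ upper, and pick $v_j\in\pi(\gamma_j)$. Then $d(v_j,v_{j+1})\leq1$. If $q-p\leq2$ we already have $d(L)\leq2$, so assume that $q-p>2$.

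We claim that, for $p<j<q$, a curve of $\Lambda\cap F_{y_j}$ which bounds a disk in $\Lambda\setminus L$ also bounds a disk in $F^\circ$. Otherwise take a counterexample whose disk is innermost. The interior of this disk meets $F_{y_j}$ only in curves which are trivial in $F^\circ$. After surgery, the counterexample bounds a disk missing $L$ on one side of $F_{y_j}$. By tightness it cuts $P$, so $j$ is upper or lower. This proves the claim.

Let $\Lambda'$ be the part of $\Lambda\setminus L$ lying in $F\times[y_{p+1},y_{q-1}]$, together with every disk in $\Lambda\setminus L$ bounded by one of its boundary curves. By the claim, there is a map $\Lambda'\to F^\circ$ which agrees with the vertical projection outside these disks. The curves $\gamma_j$ with $p<j<q$ lie outside the disks, again by the claim. So two of them which are isotopic in $\Lambda'$ are isotopic in $F^\circ$.

Discard the disk components of $\Lambda'$. What remains is an essential subsurface of $\Lambda\setminus L$, so its Euler characteristic is at least $-x$. The disjoint curves $\gamma_j$ lying in components of negative Euler characteristic therefore represent at most $3x$ isotopy classes. Any other $\gamma_j$ lies in an annulus or a once-punctured disk, and so is parallel to a curve at level $y_{p+1}$ or $y_{q-1}$.

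Thus $v_{p+1},\dots,v_{q-1}$ lie in a union of at most $3x+2$ sets of diameter at most one. It follows that $d(L)\leq d(v_p,v_q)\leq 2(3x+2)+2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:span}
Suppose that $L$ is tight, that $L$ has a function of type $(g,n)$ with $n\geq1$, and that $d(L)>12(g+n)$. Then there is a connected orientable surface $S$, properly embedded in $Z$ and transverse to $L$, such that
\[ \pd S=\pd D\times\{0\},\qquad \operatorname{genus}(S)\leq g-h,\qquad |S\cap L|\leq2n. \]
In particular, $g\geq h$.
\end{prop}

\begin{proof}
Let $f$ be the function. Arrange as above that all but finitely many of its levels are admissible. After a small perturbation, the functions $f|_{F_y}$ form a generic path in the sense of Cerf \cite{Cerf}. Thus each level set of each $f|_{F_y}$ contains at most two critical points. Define
\[ \tau_-(y)=\sup_{P'}\ \min_{P'\times\{y\}}f,\qquad \tau_+(y)=\inf_{P'}\ \max_{P'\times\{y\}}f, \]
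where $P'$ ranges over the subsurfaces isotopic to $P$ in $F^\circ$. Both functions are continuous, because $f$ is uniformly continuous.

We first show that $\tau_-(y)<\tau_+(y)$. Suppose instead that $\tau_+(y)\leq t\leq\tau_-(y)$. Choose $\epsilon>0$ so that $f|_{F_y}$ has no critical value in $[t-\epsilon,t+\epsilon]$ except possibly $t$. In $F_y$, each of the sets $\{f\leq t-\epsilon\}$ and $\{f\geq t+\epsilon\}$ misses a copy of $P$, and so lies in a disk. Hence $\{|f-t|\leq\epsilon\}$ has a component of genus $h\geq2$. Such a component contains at least three critical points, a contradiction.

Let $t_-=\tau_-(y)$ be the maximum of $\tau_-$, and let $t_+=\tau_+(y')$ be the minimum of $\tau_+$. Suppose that $t_-<t_+$. Every copy of $P$ contains a point where $f\leq t_-$ and a point where $f\geq t_+$. Take an admissible regular level strictly between $t_-$ and $t_+$, and perturb it slightly to be generic. It meets every copy of $P$, which contradicts Lemma~\ref{lem:split} with $x=2g+2n-2$.

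So $t_-\geq t_+$, and hence $y\neq y'$. Add to $f$ a small function which is a positive constant on $F_y$ and zero on $F_{y'}$. Then $f$ still has type $(g,n)$, and now $\tau_-(y)>\tau_+(y')$. We may assume that $y,y'\in(-1,1)$. A regular level $\Lambda$ between these two values separates a copy of $P$ in $F_y$ from a copy in $F_{y'}$. After an isotopy fixing $L$, these copies are $P\times\{y\}$ and $P\times\{y'\}$. Let $Q$ be the product $P\times I$ between them.

Surger $\Lambda$ to remove its trivial curves of intersection with $\pd P\times I$, and then compress it inside $Q$ as far as possible. These operations take place away from $L$ and do not increase the total genus. They also preserve the fact that $\Lambda$ meets a vertical arc of $Q$ an odd number of times.

By \cite[Proposition 3.1]{Waldhausen}, each component of $\Lambda\cap Q$ is now a sphere, an annulus parallel into $\pd P\times I$, or a surface parallel to $P\times\{y\}$. By parity, there is a component of the last kind. After a further isotopy fixing $L$, some component of $\Lambda$ meets $P\times[-1,1]$ exactly in $P\times\{0\}$. The rest of this component is the required surface $S$.
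\end{proof}

\section{Construction of the knots}\label{sec:construction}

Our knots will consist of arcs lying on the boundaries of $V$ and $W$. We first choose the homology classes of the arcs, and then build handlebodies which realize them.

A \emph{profile} of length $m$ is a sequence of integers $0=e_0\leq e_1\leq\dots\leq e_m=e$ such that $e<m$ and $e_i=0$ for $i\leq e$. For $1\leq k\leq e$, let $i_k$ be the least $i$ with $e_i\geq k$. Then
\[ e<i_1\leq\dots\leq i_e\leq m,\qquad\text{and}\qquad k\leq e_i \iff i_k\leq i. \]
Call an $e\times m$ matrix $M$ \emph{allowed} if $M_{kj}=M_{jk}$ for $j,k\leq e$, and $M_{kj}=0$ for $j>i_k$.

Let $\E$ be the rational vector space with basis $a_1,\dots,a_m,a'_1,\dots,a'_e$. Let $\E_M$ be its quotient by the relations
\[ a'_k=\sum_j M_{kj}a_j, \]
so that $a_1,\dots,a_m$ is a basis of $\E_M$. A \emph{disjoint family} is a set of nonzero vectors of $\E$, with coordinates in $\{0,\pm1\}$, no two of which involve the same basis vector.

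\begin{lemma}\label{lem:matrix}
There is an allowed integer matrix $M$ with the following property. If $0\leq i<m$ and a disjoint family spans a subspace of $\E_M$ of dimension at most $i$, then the family has at most $i+e_i$ members.
\end{lemma}

\begin{proof}
Fix $i$ and a disjoint family with $i+e_i+1$ members. The allowed matrices for which its span has dimension at most $i$ form an algebraic subset of the vector space of allowed matrices. There are finitely many families, and the integer points are Zariski dense. So it suffices to find one allowed rational matrix for which the span has dimension more than $i$.

First suppose that the family is $\{a_j:j\in I\}\cup\{a'_k:k\in J\}$. We may assume that $p=i+1-|I|$ is positive. Since $|J|=e_i+p$, we can choose $J'\subset J$ consisting of $p$ indices greater than $e_i$. Each $k\in J'$ has $i_k\geq i+1$. Choose a set $I'\subset\{1,\dots,i+1\}\setminus I$ of size $p$, and a bijection $\sigma\colon J'\to I'$ which fixes $J'\cap I'$ pointwise.

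For $k\in J'$, put $M_{k,\sigma(k)}=1$, and also put $M_{\sigma(k),k}=1$ if $\sigma(k)\leq e$. Let all other entries be zero. This matrix is allowed. If $\sigma(k)\neq k$ then $\sigma(k)\notin J'$, so the $J'\times I'$ submatrix is a permutation matrix. The span therefore has dimension at least $|I|+p=i+1$.

For a general family, define $\Theta_t\colon\E\to\E$ by $\Theta_t(a_j)=t^{-j}a_j$ and $\Theta_t(a'_k)=t^ka'_k$. If $M$ is allowed, then so is the matrix $M(t)$ with entries $t^{k+j}M_{kj}$, and $\Theta_t$ induces an isomorphism $\E_{M(t)}\to\E_M$. As $t\to\infty$, the line through $\Theta_t(v)$ converges to the line through one of the basis vectors involved in $v$. Different members of the family give different basis vectors. Choose $M$ for this family of basis vectors, as in the first case. Then $M(t)$ works for the original family when $t$ is a large integer.
\end{proof}

Fix such a matrix $M$. Build an orientable surface $R$ by attaching bands to the disk $D$, in consecutive blocks around $\pd D$. Each of the first $e$ blocks is a pair of interlaced bands, with cores $\alpha_k$ and $\alpha'_k$ for $1\leq k\leq e$. Each remaining block is a single band, with core $\alpha_j$ for $e<j\leq m$. Then $R$ has genus $e$ and $m-e+1$ boundary components.

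Orient each $\alpha_j$ from its first foot to its second. Orient each $\alpha'_k$ so that its intersection number with $\alpha_k$ in $H_1(R)=H_1(R,D)$ is $1$. We identify $H_1(R,D)$ with $\E$ by $[\alpha_j]=a_j$ and $[\alpha'_k]=a'_k$. Finally, let $R_i\subset R$ be the union of $D$ with the $i+e_i$ bands
\[ \alpha_1,\dots,\alpha_i,\ \alpha'_1,\dots,\alpha'_{e_i}. \]

\begin{lemma}\label{lem:handlebody}
For every $h\geq m$, there is a handlebody $V$ of genus $h$ with $R\subset\pd V$ such that:
\begin{enumerate}
\item the surface $Y=\overline{\pd V\setminus R}$ is connected and $\pi_1$-injective in $V$;
\item the map $\E=H_1(R,D)\to H_1(V,D)$ induces an injection of $\E_M$;
\item there are disjoint disks $\Delta_1,\dots,\Delta_e$ in $V$ such that $\pd\Delta_k$ lies in $R_{i_k}$, runs once over the band $\alpha'_k$, and runs over no other primed band.
\end{enumerate}
\end{lemma}

\begin{proof}
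Close up $\alpha'_k$ by a chord of $D$ to get a curve $\zeta_k$. These curves are disjoint and together do not separate $R$. For $k\leq e$, let $z_{kk}$ be the curve obtained in the same way from $\alpha_k$. For $k\leq e$ and $k<j\leq i_k$, let $z_{kj}$ be the curve made of $\alpha_k$, $\alpha_j$, and two disjoint chords joining their blocks. Its class is $a_k+a_j$, and it misses $\zeta_p$ unless $p=k$ or $p=j$.

Let $\psi_j$ be a product of powers of the Dehn twists about the curves $z_{kj}$ with second index $j$. Put
\[ \rho_k=\psi_1\circ\psi_2\circ\dots\circ\psi_m(\zeta_k). \]
The classes of the twisting curves lie in the span of the $a_j$, where the intersection form vanishes. So the effects of the twists on homology simply add. With a suitable direction of twisting, a twist about $z_{kk}$ adds $a_k$ to $a'_k$. A twist about $z_{kj}$ with $k<j$ adds $a_k+a_j$ to $a'_k$, and also to $a'_j$ if $j\leq e$. Choosing first the exponents for $k<j$ and then those for $k=j$, we obtain
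\[ [\rho_k]=a'_k-\sum_jM_{kj}a_j. \]

If $j>i_k$, then $\psi_j$ fixes $\zeta_k$: we have $j>e$, and there is no curve $z_{kj}$. If $j\leq i_k$, then $\psi_j$ is supported in $R_{i_k}$. Hence $\rho_k\subset R_{i_k}$. No twisting curve enters a primed band, so $\rho_k$ runs over the primed bands exactly as $\zeta_k$ does.

Glue to $R$ a connected surface $Y$ of genus $h-m$, producing a closed surface of genus $h$. Surger this surface along $\rho_1,\dots,\rho_e$ to get a surface $F'$ of genus $h-e$. For $e<j\leq m$, the band $\alpha_j$ cuts off a component $\lambda_j$ of $\pd R$ with class $\pm a_j$. These $m-e$ curves together do not separate $F'$.

Let $V'$ be the orientable $I$-bundle over a nonorientable surface with one boundary component and $h-e$ crosscaps. It is a handlebody of genus $h-e$, and the cores of the crosscaps give a basis $\xi_1,\dots,\xi_{h-e}$ of $H_1(V')$. In $\pd V'$, consider the preimages of the first $m-e-1$ cores, together with the core curve of the vertical boundary annulus. These curves are disjoint, and their classes
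\[ 2\xi_1,\ \dots,\ 2\xi_{m-e-1},\ 2(\xi_1+\dots+\xi_{h-e}) \]
are independent in $H_1(V')$. So they together do not separate $\pd V'$. We may therefore identify $F'$ with $\pd V'$ so that they are $\lambda_{e+1},\dots,\lambda_m$, in this order.

Form $V$ by attaching $e$ one-handles to $V'$ to undo the surgeries. Their cocores $\Delta_k$ have boundaries $\rho_k$, which gives (3).

Every component of $\pd Y$ is nonzero in $H_1(V')$, since the one other than the $\lambda_j$ is homologous to a signed sum of them all. Also $Y$ lies, up to isotopy, in the complement of $\lambda_m$. Hence $Y$ is an essential subsurface of the horizontal boundary of $V'$, which is $\pi_1$-injective. This gives (1).

The relations defining $\E_M$ hold in $H_1(V)=H_1(V,D)$. Suppose that $\sum x_ja_j$ vanishes there. Its intersection number with $\Delta_k$ is $\pm x_k$, so $x_k=0$ for $k\leq e$. The remaining $a_j$ are independent in $H_1(V')\subset H_1(V)$. This gives (2).
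\end{proof}

Now fix $s_0,\dots,s_m$ and $h$ as in Theorem~\ref{thm:precise}, and put $r=s_0=m+e$. The numbers
\[ e_i=s_0-s_i-i \]
form a profile. Let $V$ be the handlebody of Lemma~\ref{lem:handlebody}, and let $\alpha$ be the union of the $r$ band cores. Since $h\geq r$, we may apply the lemma again, to the zero profile of length $r$. This gives a genus $h$ handlebody $W$ with $r$ single bands, whose cores $\beta$ have independent classes in $H_1(W,D)$.

Number the endpoints of $\alpha$ from $1$ to $2r$ around $\pd D$, starting at the beginning of a block. Choose an identification of $\pd V$ with $\pd W$ which produces $S^3$, and call the common surface $F$. Isotope the identification so that the two disks $D$ coincide and $\beta$ joins $2j$ to $2j+1$ for each $j$, modulo $2r$. Insert a product $F\times[-1,1]$ between $W$ and $V$, as in Section~\ref{sec:small}.

With $\varphi$ as in Theorem~\ref{thm:push}, put
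\[ \kappa^\nu=(\alpha\times\{1\})\ \cup\ (\pd\alpha\times[-1,1])\ \cup\ (\varphi^\nu(\beta)\times\{-1\})\ \subset\ \pd Z. \]
This is a single curve. Indeed, following $\alpha$ and $\beta$ alternately, it passes through an interlaced block beginning at $j$ in the order $j,\,j+2,\,j+1,\,j+3$, and through a single block in the order $j,\,j+1$. It then goes on to the next block.

Let $K^\nu$ be the knot obtained by pushing $\kappa^\nu$ slightly into $Z$. The map $\varphi$ extends over $W$ and fixes $D$, so the properties of $\beta$ in $W$ also hold for $\varphi^\nu(\beta)$.

The knot $K^\nu$ is positioned as in Section~\ref{sec:small}. So is each of its doubles, once we double every arc and put any twisting of the two strands in a collar of $D$ in $V$.

\begin{lemma}\label{lem:distance}
Let $L$ be $K^\nu$ or one of its doubles. Then $L$ is tight, and $d(L)\to\infty$ as $\nu\to\infty$, uniformly in the framing of the double.
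\end{lemma}

\begin{proof}
We check tightness in $V$; the argument for $W$ is the same. Suppose that a curve which is homotopically nontrivial in $P$ bounds a disk in $V\setminus L$. The arcs of $K^\nu\cap V$ have disjoint bridge disks meeting $P$ in $\alpha$. Surger along circles and arcs which are innermost and outermost in these bridge disks. We obtain a disk which misses them and whose boundary is still nontrivial in $P$. This boundary can be isotoped into $Y$, contradicting Lemma~\ref{lem:handlebody}(1).

Suppose next that a curve in $D$ encloses a point of $\q$ and bounds a disk in $V\setminus L$. This disk cuts off a ball containing an arc of $L\cap V$, and that arc is zero in $H_1(V,D)$. This contradicts Lemma~\ref{lem:handlebody}(2) and the case $i=0$ of Lemma~\ref{lem:matrix}. So $L$ is tight.

Changing the framing of a double changes $L\cap V$ by a homeomorphism of $V$ supported in a collar of $D$. This does not affect $\Pi_V$. Thus there are only two cases to consider, the knot and its double. In each case $\Pi_V$ is independent of $\nu$, while $\Pi_W$ is the image under $\varphi^\nu$ of a fixed set. The result follows from Lemma~\ref{lem:bounded} and Theorem~\ref{thm:push}.
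\end{proof}

\section{Bridge number bounds and proof of the main theorems}\label{sec:main}

We keep the notation of Section~\ref{sec:construction}, and write $K=K^\nu$ and $\kappa=\kappa^\nu$. We begin with the upper bounds.

\begin{lemma}\label{lem:upper}
For $0\leq i\leq m$ we have $b_{h+i}(K)\leq s_i$.
\end{lemma}

\begin{proof}
Let $V_i$ be the union of a collar of $R_i$ in $V$ with neighborhoods of the disks $\Delta_1,\dots,\Delta_{e_i}$. By Lemma~\ref{lem:handlebody}(3), these $2$-handles cancel the $1$-handles coming from the primed bands. So $V_i$ is a handlebody of genus $i$, and
\[ J_i=W\cup(D\times[-1,1])\cup V_i \]
is a handlebody of genus $h+i$.

The manifold $\overline{V\setminus V_i}$ is homeomorphic to $V$ cut along $\Delta_1,\dots,\Delta_{e_i}$, a handlebody of genus $h-e_i$. The exterior of $J_i$ is obtained from it by adding the collar $\overline{F\setminus R_i}\times[-1,1]$, and then a $1$-handle $(\text{band})\times[-1,1]$ for each band of $R_i$. Therefore $\pd J_i$ is a Heegaard surface of genus $h+i$.

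All of $\kappa$ lies in $\pd J_i$, except for the $r-i-e_i=s_i$ arcs of $\alpha\times\{1\}$ outside $R_i$. If $i=m$ there are no such arcs, and we are done. Otherwise these arcs are trivial in the exterior of $J_i$, with bridge disks contained in $\alpha\times[-1,1]$. The rest of $\kappa$ consists of $s_i$ disjoint arcs in $\pd J_i$. Pushing their interiors into $J_i$ makes $\pd J_i$ an $(h+i,s_i)$-bridge surface.
\end{proof}

The matching lower bound concerns the surfaces produced by Proposition~\ref{prop:span}.

\begin{prop}\label{prop:rank}
Let $S$ be a connected orientable surface of genus $i<m$, properly embedded in $Z$ and transverse to $K$, with $\pd S=\pd D\times\{0\}$. Then $|S\cap K|\geq2s_i$.
\end{prop}

\begin{proof}
The disk $D_0=D\times\{0\}$ splits $Z$, so
\[ H_1(Z,D_0)=H_1(V,D)\oplus H_1(W,D). \]
Let $U$ be the image of $H_1(S,\pd S)$ in this space. We claim that $\dim U\leq i$. Capping $S$ off with $D_0$ gives a map of a closed genus $i$ surface $\widehat S$ into $Z$, and $\dim U$ is the rank of $H_1(\widehat S)\to H_1(Z)$. Since $H^2(Z)=0$, the image of the dual map $H^1(Z)\to H^1(\widehat S)$ is isotropic for the cup product. It therefore has dimension at most $i$, as claimed.

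The curve $\pd S$ meets $\kappa$ in $2r$ points. They cut $\kappa$ into $2r$ \emph{segments}, alternately on the side of $V$ and on the side of $W$. The classes of these segments are those of the arcs of $\alpha$ and of $\varphi^\nu(\beta)$, up to sign.

Let $A\subset Z$ be the annulus between $\kappa$ and $K$, made transverse to $S$. At most $|S\cap K|$ arcs of $S\cap A$ run from $\kappa$ to $K$. So the number $w$ of arcs with both endpoints on $\kappa$ satisfies
\begin{equation}\label{eq:count}
2w\geq 2r-|S\cap K|.
\end{equation}

Each of these $w$ arcs $\delta$ cuts off a disk from $A$, which meets $\kappa$ in an arc $\kappa_\delta$. The disk shows that $[\kappa_\delta]\in U$. Any two of the arcs $\kappa_\delta$ are nested or disjoint. The points of $\pd S$ in the interior of $\kappa_\delta$ are paired off by arcs in the disk, so $\kappa_\delta$ consists of an odd number of segments.

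Let $\sigma_\delta$ be the union of those segments of $\kappa_\delta$ which lie in no smaller $\kappa_{\delta'}$. It contains the first segment of $\kappa_\delta$, and different $\sigma_\delta$ share no segment. Subtracting the classes of the maximal smaller arcs from $[\kappa_\delta]$ shows that $[\sigma_\delta]\in U$. Each omitted arc has an odd number of segments, so the segments of $\sigma_\delta$ are all on the side of $V$ or all on the side of $W$.

Suppose that $w_V$ of the $\sigma_\delta$ are on the side of $V$, and that their classes span a subspace of dimension $p$. They form a disjoint family and $p\leq i<m$. By Lemmas~\ref{lem:matrix} and~\ref{lem:handlebody}(2), we have $w_V\leq p+e_p$.

The other $w_W=w-w_V$ classes lie in $H_1(W,D)$. They are independent, because the arcs of $\varphi^\nu(\beta)$ are. Hence $p+w_W\leq\dim U\leq i$, and
\[ w=w_V+w_W\leq p+e_p+w_W\leq i+e_i=r-s_i. \]
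Together with \eqref{eq:count}, this gives $|S\cap K|\geq2s_i$.
\end{proof}

\begin{lemma}\label{lem:atoroidal}
If $d(K)>6$, then the exterior of $K$ contains no essential torus.
\end{lemma}

\begin{proof}
Let $T$ be an incompressible torus in the exterior, isotoped to be admissible and generic. By Lemma~\ref{lem:split} with $x=0$, it misses a copy of $P$. So we may assume that $T\subset Z$.

In $\pi_1(Z)=\pi_1(V)*\pi_1(W)$, the curve $\kappa$ is represented by an alternating product of the classes of its segments. These classes are nontrivial, and those in $\pi_1(W)$ are pairwise distinct, since this is already so in homology. The word is therefore cyclically reduced and not periodic. So it is not a proper power, and it generates a malnormal subgroup of the free group $\pi_1(Z)$.

The exterior of $K$ in $Z$ is the union of a copy $Z'$ of $Z$ and a collar $T^2\times I$ of $\pd N(K)$. They are glued along an annulus $B\subset\pd Z'$ with core $\kappa$. Isotope $T$ to meet $B$ minimally. It cannot lie in the handlebody $Z'$, so any component of $T\cap Z'$ is an incompressible annulus with boundary in $B$.

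By malnormality, such an annulus is homotopic into $B$ relative to its boundary. It is then parallel into $B$ \cite[Lemma 5.3]{Waldhausen}, contrary to minimality. Thus $T\subset T^2\times I$, and $T$ is boundary parallel.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Fix an integer $n_0\geq\max\{C,r\}$. By Lemma~\ref{lem:distance}, we may choose $\nu$ so that
\[ d(L)>12(h+m+n_0) \]
whenever $L$ is $K=K^\nu$ or one of its doubles. Let $g<h+m$.

First suppose that $b_g(K)=0$. By Lemma~\ref{lem:type} and Proposition~\ref{prop:span}, there is a surface $S\subset Z$ of genus $i\leq g-h<m$, with boundary $\pd D\times\{0\}$, which meets a double of $K$ in at most two points. Each component of the double meets the closed surface $S\cup(P\times\{0\})$ an even number of times, so $S$ misses one of them. Both components are isotopic to $K$ in the interior of $Z$. This contradicts Proposition~\ref{prop:rank}, since $s_i>0$. Hence $b_g(K)>0$.

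Next suppose that $K$ has a $(g,n)$-bridge surface with $n\leq n_0$. By Lemma~\ref{lem:type} and Proposition~\ref{prop:span}, we have $g\geq h$, and there is a surface $S$ as above of genus $i\leq g-h$ with $|S\cap K|\leq2n$. Proposition~\ref{prop:rank} gives
\[ n\geq s_i\geq s_{g-h}. \]
It follows that $b_{h-1}(K)>C$, and that $b_{h+i}(K)\geq s_i$ for $0\leq i<m$. With Lemma~\ref{lem:upper}, we conclude that $b_{h+i}(K)=s_i$ for $0\leq i\leq m$.

Since $b_1(K)>0$, the knot $K$ is neither trivial nor a torus knot. By Lemma~\ref{lem:atoroidal} it is not a satellite. It is therefore hyperbolic, by Thurston's theorem \cite{Thurston}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails} and Corollary~\ref{cor:gaps}]
Put $e=c_0-\ell\geq0$, $u=e+1$, and $m=u+\ell$. Extend the given sequence to the left by $u$ steps of size one:
\[ s_i=c_0+u-i\quad(0\leq i\leq u),\qquad s_{u+j}=c_j\quad(0\leq j\leq\ell). \]
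Then $m\geq2$, $s_0-m=e<m$, and $s_i=s_0-i$ for $i\leq e$. Let $h=G-u$. Since
\[ s_0+u=3c_0-2\ell+2\leq3c_0\leq G, \]
we have $h\geq s_0$. Theorem~\ref{thm:precise} now gives hyperbolic knots with
\[ b_{G+j}(K)=b_{h+u+j}(K)=c_j. \]
There are infinitely many of them, because $b_{h-1}(K)$ can be made arbitrarily large. The corollary is the case $c_j=d_{j+1}+\dots+d_\ell$.
\end{proof}

\end{document}
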